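# A central limit theorem without mixing for reversible space-time random fields in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a central limit theorem for sums of space-time variables that are centered given the past, without assuming mixing or ergodicity. The fields follow reversible Markov dynamics with finite-range interaction and uniformly positive, conditionally independent updates. In the plane, the studentized likelihood score is asymptotically standard normal whenever the number of observations grows and the information is non-degenerate. This holds from every initial state, for every relation between time horizon and domain size, and at critical points and under phase coexistence. Wald and likelihood ratio inference is therefore uniformly valid for models such as autologistic regression. The statement is false in every dimension $d\ge3$. There, for initial laws of bounded relative entropy, normality can fail only when the time horizon is comparable to the number of sites, and an example shows that it does fail in that regime.

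**MSC2020 subject classifications:** 60F05; 60G60; 60K35; 62M30

## 1 Introduction

Inference for a process observed at $n$ sites and $K$ time points usually rests on a score function whose terms have mean zero given the past. Jalilian, Poinas, Xu and Waagepetersen (2023) obtain asymptotic normality of such scores from conditional $\alpha$-mixing. They require mixing in time when $K$ grows, and when both indices grow they also require $K=O(n^C)$ for some $C<1/(4d)$. The theory of network autoregressions uses contraction conditions for the same purpose (Zhu et al., 2017; Armillotta and Fokianos, 2024). Such assumptions restrict the unknown parameter, and they break down at phase transitions.

For spatial data, Jensen and Künsch (1994) and Comets and Janžura (1998) showed that mixing is unnecessary when each term is centered given *all* other variables. Deb (2025) extends this to dense interactions. These results do not apply to a space-time likelihood score, which is not centered given the future. Bresler et al. (2014) and Shen et al. (2026) recover interaction graphs from trajectories without mixing, but do not give limit distributions.

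Centering given the past makes the score a martingale, but this is not enough. Martingale limit theorems need the normalized conditional variance to stabilize (Hall and Heyde, 1980). Without mixing, the variance may remain random and depend on the score itself. This is the source of the non-normal limit of Dickey and Fuller (1979).

We show that this cannot happen for reversible local dynamics in the plane. Normality then requires no mixing in space or time, no stationarity and no relation between $K$ and $n$. We also show that dimension two is the exact limit of this phenomenon. The main step is to prove that the state at a late time retains a vanishing fraction of the information in the trajectory. The later evolution of the conditional variance is then asymptotically independent of the score accumulated so far.

Several ideas in the proof come from elsewhere. Relative entropy is used to obtain local equilibrium, as in Holley (1971) and Dai Pra et al. (2002). Chebyshev polynomials turn a finite speed of propagation into a diffusive bound, as in Carne (1985), Gosset and Huang (2016) and Masaoka et al. (2024). Summing these bounds over scales gives an analogue of the theorem of Mermin and Wagner (1966) that needs no continuous symmetry. The passage from asymptotic orthogonality to a mixed normal limit follows the principle of Jacod (1997). We also use the forward-backward martingale decomposition of Lyons and Zheng (1988), in the discrete form of Naor et al. (2006).

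## 2 Examples of applications

Throughout, $D\subset\mathbb Z^d$ is a set of $n$ sites, $\mathrm d$ is the maximum distance, and $X_k=(X_k(l))_{l\in D}$ is observed for $k=0,\dots,K$.

### 2.1 Autologistic regression

Let $X_k(l)\in\{0,1\}$ record the presence of a species. Given the past, the sites are updated independently with
$$\operatorname{logit}\mathbb P\big(X_k(l)=1\mid X_0,\dots,X_{k-1}\big)=\alpha^{\mathsf T}z_l+\beta X_{k-1}(l)+\gamma\sum_{j\sim l}X_{k-1}(j).$$
Here the $z_l$ are bounded covariates, and $\sim$ is a symmetric neighbour relation of bounded range on distinct sites. The family contains the parallel dynamics of the Ising model. It therefore has phase transitions in the plane (Dai Pra et al., 2002).

### 2.2 Exponential family autoregressions

More generally, let site $l$ take values in a standard Borel space $\mathcal X_l$ with a probability measure $\nu_l$. Given $X_{k-1}=x$, let the $X_k(l)$ be independent with $\nu_l$-densities
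$$p_l^\theta(x,y)=\frac{\exp\{\theta^{\mathsf T}\psi_l(x,y)\}}{Z_l^\theta(x)},\qquad \psi_l(x,y)=a_l(y)+\sum_{j:\,\mathrm d(j,l)\le R}b_{lj}(y,x_j).\tag{1}$$
The functions $a_l$ and $b_{lj}$ are $\mathbb R^q$-valued and uniformly bounded, and $b_{lj}(y,y')=b_{jl}(y',y)$.

This covers multinomial and binomial fields. It also covers sequences of point patterns, where $\nu_l$ is the law of a Poisson process on a cell and the generations interact through saturated counts.

### 2.3 A field of directions

Let $L\ge4$ be even, and let $D$ consist of the sites of the torus $\{0,\dots,L-1\}^d$ with even coordinate sum. The reflection $\iota(l)=(L-1-l_1,l_2,\dots,l_d)$ exchanges even and odd sites. Each $\mathcal X_l$ is the unit circle in $\mathbb C$ with the uniform measure, and
$$p_l(x,y)\propto\exp\Big\{\beta\sum_{j\sim\iota(l)}\operatorname{Re}(y\bar x_j)+\theta\operatorname{Re}y\Big\},\tag{2}$$
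where $\sim$ is adjacency on the torus. For $d\ge3$, the score for the preferred direction $\theta$ at $\theta=0$ will provide our counterexample.

## 3 The space-time central limit theorem

### 3.1 Notation and conditions

Let $(\mathcal X_l,\nu_l)$ be as in Section 2.2, with product $(\mathcal X,\nu)$. Let $(X_k)_{k\ge0}$ be a Markov chain with an arbitrary initial law and transition kernel
$$P(x,\mathrm dy)=\prod_{l\in D}p_l(x,y_l)\,\nu_l(\mathrm dy_l).$$
Write $\mathcal F_k=\sigma(X_0,\dots,X_k)$. A function on $\mathcal X$ is *$(l,r)$-local* if it depends only on the coordinates in $D_l(r)=\{j\in D:\mathrm d(j,l)\le r\}$. For constants $R\in\mathbb N$ and $M\ge1$ we assume the following.

**(A1)** Each $p_l(x,y_l)$ is $(l,R)$-local in $x$, and $M^{-1}\le p_l\le M$.

**(A2)** $P$ is reversible with respect to a probability measure $\pi$.

**(A3)** The functions $s_l:\mathcal X^2\to\mathbb R^q$, $l\in D$, are $(l,R)$-local in both arguments and satisfy $|s_l|\le M$. Their sum $S=\sum_ls_l$ is symmetric: $S(x,y)=S(y,x)$.

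Put $h_l(x)=\int s_l(x,y)P(x,\mathrm dy)$, and define the conditionally centered fields and their spatial sums by
$$E_k(l)=s_l(X_{k-1},X_k)-h_l(X_{k-1}),\qquad \xi_k=\sum_{l\in D}E_k(l).$$
With $v(x)=\operatorname{Var}(\xi_1\mid X_0=x)$, let
$$T_k=\sum_{i=1}^k\xi_i,\qquad V_k=\sum_{i=1}^kv(X_{i-1}),\qquad T=T_K,\quad V=V_K,\quad N=nK.$$

We measure the distance from equilibrium by $H=1+\mathrm{KL}(\operatorname{law}(X_1)\,|\,\pi)$, where KL denotes relative entropy. Both $\pi=\pi P$ and the law of $X_1$ have $\nu$-densities in $[M^{-n},M^n]$. Hence $H\le1+2n\log M$ for every initial law.

### 3.2 Statement of theorems

**Theorem 1.** *Consider a sequence of models satisfying (A1)–(A3) with the same $d,q,R,M$, with arbitrary initial laws, and with $N\to\infty$. Assume one of the following:*

*(i) $d\le2$;*

*(ii) $K/(nH)\to\infty$;*

*(iii) $\min\{K^d,KH\}/n\to0$.*

*Then for every $t\in\mathbb R^q$ and every bounded continuous $\varphi$,*
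$$\mathbb E\Big[\Big(e^{\mathrm i t^{\mathsf T}T/\sqrt N}-e^{-t^{\mathsf T}Vt/(2N)}\Big)\varphi(V/N)\Big]\to0.\tag{3}$$
*If moreover $N/\lambda_{\min}(V)$ is bounded in probability, then $V^{-1/2}T$ converges in distribution to $\mathcal N(0,I_q)$.*

The sequence is arbitrary, so in the plane (3) holds uniformly over domains, kernels and initial states. In particular it holds conditionally on $X_0$. The matrix $V/N$ need not concentrate.

When $H$ is bounded, cases (ii) and (iii) leave only the regime $K\asymp n$. In higher dimensions the theorem fails in that regime.

**Theorem 2.** *For every $d\ge3$ there is a sequence of models satisfying (A1)–(A3), with $q=1$ and fixed $R,M$, and with the following properties. We have $n\to\infty$, the ratio $K/n$ has a limit in $(0,\infty)$, $H$ is bounded, $V\ge cN$ for some $c>0$, and*
$$\liminf\mathbb P(T>0)>2/3.$$
*The statistic $T$ is the likelihood score for $\theta$ in (2) at $\theta=0$.*

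**Remark 1.** Likelihood scores of reversible families have the form required in (A3). Suppose that the densities satisfy (A1) and pointwise detailed balance, and have bounded logarithmic derivatives in $\theta$. Fix a configuration $o$. The density of $\pi$ is proportional to $\prod_lp_l(o,x_l)/p_l(x,o_l)$, so
$$s_l(x,y)=\partial_\theta\log\frac{p_l(x,y_l)\,p_l(o,x_l)}{p_l(x,o_l)}$$
satisfies (A3). Then $T$ is the score and $V$ is the conditional Fisher information.

**Remark 2.** Case (ii) holds from every initial state when $K/n^2\to\infty$, however long the mixing time is. Its proof does not need the spatial structure. It applies to any reversible chain with a symmetric $S$ such that $|S|\le Mn$ and $\sup_x\mathbb E[|\xi_1|^4\mid X_0=x]\le Mn^2$. One replaces Lemma 1 below by Taylor's formula, which gives an error $O(K^{-1/2})$ in (13).

**Remark 3.** Theorem 1 does not contain the theorem of Jalilian et al. (2023), which allows irreversible dynamics, unbounded terms and dependent innovations under mixing. We do not settle whether (A2) can be dropped in the plane.

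## 4 Verification of conditions for application examples

### 4.1 Exponential family autoregressions

For (1), take $s_l(x,y)=a_l(x_l)+\psi_l(x,y_l)$. Then $S$ is symmetric, and $P$ is reversible with respect to
$$\pi(\mathrm dx)\propto\prod_lZ_l^\theta(x)e^{\theta^{\mathsf T}a_l(x_l)}\,\nu(\mathrm dx).$$
Thus (A1)–(A3) hold uniformly for $\theta$ in a bounded set. The conditional log-likelihood $\ell$ given $X_0$ has gradient $T$ and Hessian $-V(\theta)$.

Non-degeneracy follows from an identifiability condition that does not involve the dynamics. With $\sigma(x)=\sum_l\operatorname{Var}_{\nu_l}[\psi_l(x,\cdot)]$, the condition is
$$\int\sigma\,\mathrm d\nu\ge c\,nI_q\quad\text{for a fixed }c>0.\tag{4}$$

**Corollary 1.** *Let $d\le2$. Consider a sequence of models (1) satisfying (4), with fixed $q$ and $R$ and a fixed bound on $a_l$, $b_{lj}$ and $\theta$. Let $K\ge2$ and $nK\to\infty$, and let the initial states be arbitrary. Then the maximum likelihood estimator $\hat\theta$ exists with probability tending to one, and in distribution*
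$$V(\hat\theta)^{1/2}(\hat\theta-\theta)\to\mathcal N(0,I_q),\qquad 2\{\ell(\hat\theta)-\ell(\theta)\}\to\chi^2_q.$$

*Proof.* By (A1) and (4), $v\ge\sigma/M$ and $P\sigma\ge M^{-(2R+1)^d}cnI_q$. The martingale $\sum_{k=1}^{K-1}\{\sigma(X_k)-P\sigma(X_{k-1})\}$ is $O_{\mathbb P}(\sqrt N)$. Hence there is $c'>0$ such that $V\ge c'NI_q$ with probability tending to one.

The third derivatives of $\ell$ are $O(N)$. Locally uniformly in $u$ we therefore have
$$\ell(\theta+u/\sqrt N)-\ell(\theta)=u^{\mathsf T}T/\sqrt N-u^{\mathsf T}Vu/(2N)+O(N^{-1/2}).$$
By concavity, $\sqrt N(\hat\theta-\theta)=\sqrt N\,V^{-1}T+o_{\mathbb P}(1)$. Also $V(\hat\theta)/N-V/N\to0$ in probability. Both claims now follow from Theorem 1. ∎

### 4.2 Autologistic regression

Here $\nu_l$ is uniform and $\psi_l(x,y)=y\,(z_l,x_l,\sum_{j\sim l}x_j)$. If $l$ has $n_l$ neighbours, its contribution to the quadratic form in (4) at a vector $(a,b,c)$ is
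$$\tfrac14\big(a^{\mathsf T}z_l+b/2+cn_l/2\big)^2+\tfrac1{16}\big(b^2+c^2n_l\big).$$
So (4) holds if $n^{-1}\sum_lz_lz_l^{\mathsf T}$ is uniformly positive definite and a fixed positive fraction of the sites have a neighbour. Corollary 1 then applies at every parameter value.

### 4.3 The field of directions

The relation $j\sim\iota(l)$ is symmetric in $j$ and $l$. Relabel each coordinate by $i\mapsto2i$ for $i<L/2$ and $i\mapsto2(L-1-i)+1$ otherwise. This embeds $D$ in $\mathbb Z^d$ with range $R=3$, so (2) is a special case of (1). For the parameter $\theta$ we have $s_l(x,y)=\operatorname{Re}x_l+\operatorname{Re}y_l$, and (A1) gives $V\ge N/(2M)$.

## 5 Proof of the central limit theorem

Sections 5.1–5.4 contain the estimates used in Section 5.5. Constants $C$ depend only on $d,q,R,M$ and on the test parameters $t,\Lambda$ of Section 5.5. Constants $C_J$ may also depend on an integer $J$.

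Replacing $s_l(x,y)$ by $\{s_l(x,y)+s_l(y,x)\}/2$ leaves $T$ and $V$ unchanged, so we assume that each $s_l$ is symmetric. We take $q=1$ until Section 5.5.

### 5.1 Consequences of locality

If $a$ is $(l,r)$-local, then $Pa$ is $(l,r+R)$-local. Thus $h_l$ is $(l,2R)$-local, and $v$ is a sum over $l$ of bounded $(l,4R)$-local functions.

Write $\Gamma(a)=P(a^2)-(Pa)^2$. Since $P(x,\cdot)$ is a product measure, any $(l,r)$-local functions $a_l$ satisfy
$$\Gamma\Big(\sum_la_l\Big)\le(4r+1)^d\sum_l\Gamma(a_l).\tag{5}$$
By the bounded differences inequality, $\xi_k$ and $v(X_k)-Pv(X_{k-1})$ are sub-Gaussian given $\mathcal F_{k-1}$, with variance parameter $Cn$.

The chain can be realized as $X_k(l)=\Psi_l(X_{k-1},\Xi_{k,l})$, with independent uniform variables $\Xi_{k,l}$ and with $\Psi_l$ being $(l,R)$-local. This gives a *light cone*: given $\mathcal F_{k-m}$, the variable $X_k(l)$ depends only on the $\Xi_{i,j}$ with $\mathrm d(j,l)\le mR$.

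**Lemma 1.** *For all $x$ and all real $\tau$,*
$$\big|\mathbb E[e^{\mathrm i\tau\xi_1}\mid X_0=x]-e^{-\tau^2v(x)/2}\big|\le Cn|\tau|^3.$$

*Proof.* This is the standard argument for local dependence. Fix $X_0=x$ and let $\phi$ be the characteristic function of $\xi_1$. Let $Y_l$ and $Z_l$ be the sums of $E_1(j)$ over $D_l(2R)$ and $D_l(4R)$. Then $E_1(l)$ is independent of $\xi_1-Y_l$, and $E_1(l)Y_l$ is independent of $\xi_1-Z_l$. Hence
$$\phi'(\tau)=\mathrm i\sum_l\mathbb E\big[E_1(l)(e^{\mathrm i\tau Y_l}-1)e^{\mathrm i\tau(\xi_1-Y_l)}\big]=-\tau v(x)\phi(\tau)+O(n\tau^2).$$
Integrating this equation gives the claim. ∎

### 5.2 Comparison of forward and backward steps

For $k\ge1$, let $f_k$ be the $\pi$-density of $X_k$. For $k\ge2$, reversibility shows that $(X_k,X_{k-1})$ has law $f_{k-1}(y)\pi(\mathrm dx)P(x,\mathrm dy)$. The pair $(X_k,X_{k+1})$ has law $f_k(x)\pi(\mathrm dx)P(x,\mathrm dy)$. The relative entropy of the first law with respect to the second is
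$$\delta_k=\int f_{k-1}\log f_{k-1}\,\mathrm d\pi-\int f_k\log f_k\,\mathrm d\pi,\qquad\text{so that}\quad\sum_{k\ge2}\delta_k\le H-1.\tag{6}$$

**Lemma 2.** *For each $r\in\mathbb N$ there are random variables $\eta_{k,l}\ge0$, $k\ge2$, with $\sum_{k,l}\mathbb E\eta_{k,l}^2\le C(2r+1)^dn$, such that*
$$\big|\mathbb E[a(X_k,X_{k-1})\mid X_k]-\mathbb E[a(X_k,X_{k+1})\mid X_k]\big|\le\|a\|_\infty\eta_{k,l}$$
*whenever $a$ is $(l,r)$-local in its second argument.*

*Proof.* Let $\eta_{k,l}$ be the $L^1$ distance between the conditional laws, given $X_k$, of the restrictions of $X_{k-1}$ and $X_{k+1}$ to $D_l(r)$. Divide the sites into $(2r+1)^d$ classes so that the boxes $D_l(r)$ within a class are disjoint.

Relative entropy with respect to the product measure $P(X_k,\cdot)$ is superadditive over disjoint boxes. Pinsker's inequality therefore gives $\sum_l\mathbb E\eta_{k,l}^2\le2(2r+1)^d\delta_k$. Now use (6) and $H\le Cn$. ∎

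### 5.3 Correlation with the final state in any dimension

For a bounded function $u$, put $u_k=P^{K-k}u$ and $\Delta_k=u_k(X_k)-u_{k-1}(X_{k-1})$. These are martingale differences, so
$$\sum_{k=1}^K\mathbb E\Delta_k^2=\sum_{k=1}^K\mathbb E\,\Gamma(u_k)(X_{k-1})\le\mathbb E\,u(X_K)^2.\tag{7}$$

The next bound is related to the bounds on response in terms of dissipation of Ptaszyński et al. (2024).

**Proposition 1.** *If $\|u\|_\infty\le1$ and $\|Pu-u\|_\infty\le1/K$, then $|\mathbb E[T\,u(X_K)]|\le Cn\sqrt H$.*

*Proof.* Conditional centering of $\xi_k$ and $\Delta_k$ gives $\mathbb E[T\,u(X_K)]=\sum_ka_k$, where
$$a_k=\mathbb E[\xi_k\Delta_k]=\mathbb E[S(X_{k-1},X_k)\Delta_k].$$
Let $b_k(x,y)=S(x,y)\{u_k(y)-u_k(x)\}$. We have $\|u_k-u_{k-1}\|_\infty\le1/K$, and $S$ is symmetric with $|S|\le Mn$. Hence
$$a_k+a_{k+1}=\mathbb E\,b_k(X_k,X_{k+1})-\mathbb E\,b_k(X_k,X_{k-1})+O(n/K).$$

For probability measures $\alpha$ and $\beta$, the Cauchy–Schwarz inequality and the bound of squared Hellinger distance by relative entropy give
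$$\Big|\int b\,\mathrm d(\alpha-\beta)\Big|^2\le2\,\mathrm{KL}(\alpha|\beta)\int b^2\,\mathrm d(\alpha+\beta).$$
Thus, for $2\le k<K$,
$$|a_k+a_{k+1}|\le Cn\sqrt{\delta_k}\,\big(\|\Delta_k\|_2+\|\Delta_{k+1}\|_2+1/K\big)+Cn/K.$$
Sum over $k$ using (6) and (7). The remaining end terms satisfy $|a_k|\le Cn$. ∎

### 5.4 Correlation with the final state in the plane

Let $d\le2$ and fix $J\in\mathbb N$. We use Lemma 2 with $r=2^{J+3}R$. For $m\in\mathbb N$, define polynomials $\phi_m$ and $Q_m$ by
$$\phi_m(\cos\vartheta)=\frac{\sin m\vartheta}{m\sin\vartheta},\qquad Q_m=\phi_m^2.$$
The polynomial $Q_m$ has degree $2m-2$, with $Q_m(1)=1$ and $Q_1\equiv1$. Since $Q_{2m}(\cos\vartheta)=Q_m(\cos\vartheta)\cos^2m\vartheta$, we have $m^2(1-z^2)Q_m^2=Q_m-Q_{2m}$. Summing over $\mathcal M=\{1,2,4,\dots,2^{J-1}\}$ gives
$$\sum_{m\in\mathcal M}m^2(1-z^2)Q_m(z)^2=1-\phi_{2^J}(z)^2.\tag{8}$$

Put $g_{m,l}=Q_m(P)h_l$, which is $(l,2mR)$-local, and put $g_m=\sum_lg_{m,l}$.

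**Lemma 3.** *There is $m\in\mathcal M$ such that*
$$\sum_{k=0}^{K-1}\mathbb E\,\Gamma(g_m)(X_k)\le\frac{CnK}{J}+C_Jn\sqrt K.$$

*Proof.* We may assume $K\ge2$. Let $\mu$ be the average of the laws of $X_0,\dots,X_{K-1}$, and let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(\mu)$. Then
$$K\langle a,Pb\rangle=\sum_{k=0}^{K-1}\mathbb E[a(X_k)b(X_{k+1})],\qquad K\langle Pa,b\rangle=\sum_{k=1}^{K}\mathbb E[a(X_k)b(X_{k-1})].$$
For $(l,r)$-local $a$ and $b$, Lemma 2 therefore gives
$$|\langle a,Pb\rangle-\langle Pa,b\rangle|\le\varepsilon_l\|a\|_\infty\|b\|_\infty,\qquad\varepsilon_l=\frac1K\Big(4+\sum_{k=2}^{K-1}\mathbb E\eta_{k,l}\Big).\tag{9}$$
By the Cauchy–Schwarz inequality, $\sum_l\varepsilon_l\le C_Jn/\sqrt K$.

The functions $P^ih_l$ with $i\le2^{J+1}$ are $(l,r)$-local and bounded by $M$. In inner products of these functions we may thus move $P$ from one side to the other, at a cost of $C\varepsilon_l$ each time. Applying (9) also with $a=g_{m,l}^2$ and $b=1$, we obtain
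$$\int\Gamma(g_{m,l})\,\mathrm d\mu=\big\langle h_l,(I-P^2)Q_m(P)^2h_l\big\rangle+O(C_J\varepsilon_l).$$
Multiply by $m^2$, sum over $m$ and use (8):
$$\sum_{m\in\mathcal M}m^2\int\Gamma(g_{m,l})\,\mathrm d\mu\le\langle h_l,h_l\rangle-\big\|\phi_{2^J}(P)h_l\big\|_{L^2(\mu)}^2+C_J\varepsilon_l\le M^2+C_J\varepsilon_l.$$

By (5), $\Gamma(g_m)\le Cm^d\sum_l\Gamma(g_{m,l})$. Now $m^d\le m^2$, and this is the only use of $d\le2$. It follows that
$$\sum_{m\in\mathcal M}\int\Gamma(g_m)\,\mathrm d\mu\le Cn+C_Jn/\sqrt K.$$
Choose the smallest of these $J$ terms. ∎

**Proposition 2.** *For $d\le2$, every initial law and every $J\in\mathbb N$,*
$$\big\|\mathbb E[T\mid X_K]\big\|_2\le C\sqrt{nK/J}+C_J\sqrt n\,K^{1/4}.$$

For a likelihood score and a fixed initial state, the square of the left side is the Fisher information in $X_K$ alone. The proposition shows that it is $o(nK)$ as $K\to\infty$, uniformly in $n$.

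*Proof.* We approximate $T$ by local variables that are centered forward in time and almost centered backward in time. Take $m$ from Lemma 3. Put $g_l=g_{m,l}/2$ and $g=g_m/2$, and write
$$c(z)=\tfrac12(1+z)Q_m(z)=\sum_{i=0}^{2m-1}c_iz^i,\qquad\sum_ic_i=1.$$
For $2m<k<K$, define
$$\zeta_{k,l}=\sum_{i=0}^{2m-1}c_iE_{k-i}(l)-\big\{g_l(X_k)-Pg_l(X_{k-1})\big\}.$$

*Step 1: approximation.* Since $\sum_ic_i=1$, the difference $T-\sum_{k,l}\zeta_{k,l}$ is the sum of two terms. The first is a linear combination of at most $4m$ of the $\xi_k$, with coefficients bounded by $C_J$. The second is the martingale $\sum_{2m<k<K}\{g(X_k)-Pg(X_{k-1})\}$. Lemma 3 gives
$$\Big\|T-\sum_{k,l}\zeta_{k,l}\Big\|_2\le C\sqrt{nK/J}+C_J\sqrt n\,K^{1/4}.\tag{10}$$

*Step 2: backward centering.* By symmetry of $s_l$, we have $E_k(l)=a(X_k,X_{k-1})$ with $a(x,y)=s_l(x,y)-h_l(y)$. Lemma 2 shows that $\mathbb E[E_k(l)\mid X_k]$ equals $(I-P)h_l(X_k)$ up to an error $C\eta_{k,l}$. Iterating Lemma 2 with the Markov property gives
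$$\big\|\mathbb E[E_{k-i}(l)\mid X_k]-P^i(I-P)h_l(X_k)\big\|_2\le C\sum_{j=0}^i\|\eta_{k-j,l}\|_2.$$
In the same way, $\mathbb E[g_l(X_k)-Pg_l(X_{k-1})\mid X_k]$ equals $(I-P^2)g_l(X_k)$ up to an error $C_J\eta_{k,l}$.

The main terms cancel, because $c(P)(I-P)h_l=(I-P^2)g_l$. Consequently
$$\sum_{k,l}\big\|\mathbb E[\zeta_{k,l}\mid X_k]\big\|_2^2\le C_J\sum_{k,l}\mathbb E\eta_{k,l}^2\le C_Jn.\tag{11}$$

*Step 3: forward centering.* Let $u$ be bounded with $\mathbb E\,u(X_K)^2\le1$, and let $u_k=P^{K-k}u$. Fix $o\in\mathcal X$. Write $x^l$ for the configuration that agrees with $o$ on $D_l(r)$ and with $x$ elsewhere.

The variable $\zeta_{k,l}$ has mean zero given $\mathcal F_{k-2m}$, and it involves only sites in $D_l((2m+1)R)$. Since $r\ge16mR$, the light cone makes it independent of $X_k^l$ given $\mathcal F_{k-2m}$. Therefore $\mathbb E[\zeta_{k,l}\,u_k(X_k^l)]=0$, and
$$\mathbb E[\zeta_{k,l}\,u(X_K)]=\mathbb E\Big[\mathbb E[\zeta_{k,l}\mid X_k]\,\big\{u_k(X_k)-u_k(X_k^l)\big\}\Big].\tag{12}$$

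To bound the last factor, fix $x$. Let $L_l$ be the density of $P(x^l,\cdot)$ with respect to $P(x,\cdot)$. By (A1), $L_l$ is $(l,r+R)$-local and bounded by $C_J$. Since $u_k=Pu_{k+1}$,
$$e_l:=u_k(x^l)-u_k(x)=\operatorname{Cov}_{P(x,\cdot)}(u_{k+1},L_l).$$
The Cauchy–Schwarz inequality and (5) give
$$\Big(\sum_le_l^2\Big)^2\le\Gamma(u_{k+1})(x)\,\Gamma\Big(\sum_le_lL_l\Big)(x)\le C_J\,\Gamma(u_{k+1})(x)\sum_le_l^2.$$
Together with (7), this yields $\sum_{k,l}\mathbb E\{u_k(X_k)-u_k(X_k^l)\}^2\le C_J$.

By (11) and (12), it follows that $|\mathbb E[u(X_K)\sum_{k,l}\zeta_{k,l}]|\le C_J\sqrt n$. Combine this with (10), taking $u(X_K)$ proportional to $\mathbb E[T\mid X_K]$. ∎

### 5.5 Proof of Theorem 1

Fix $t\in\mathbb R^q$ and a real symmetric matrix $\Lambda$. Put
$$\mathcal E_k=\exp\Big\{\frac{\mathrm it^{\mathsf T}T_k}{\sqrt N}+\frac{t^{\mathsf T}V_kt}{2N}\Big\},\qquad W_k=\frac{\operatorname{tr}(\Lambda V_k)}{N},\qquad F=e^{W_K}.$$
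For $k\le K$ these variables are bounded by $C$, and $|W_k-W_{k-1}|\le C/K$. Summing Lemma 1 over time gives
$$\big|\mathbb E[\mathcal E_k\mid\mathcal F_j]-\mathcal E_j\big|\le CN^{-1/2},\qquad j\le k\le K.\tag{13}$$

The matrix $V/N$ stays in a compact set. By the Stone–Weierstrass theorem, (3) therefore follows if, for every $\Lambda$,
$$\mathbb E[(\mathcal E_K-1)F]\to0.\tag{14}$$
We may pass to subsequences. If $K$ is bounded, then $n\to\infty$ and $K^d/n\to0$. It thus suffices to treat the following three situations.

#### 5.5.1 The case $K^d/n\to0$

By the light cone, the entries of $v(X_k)$ have variance at most $CnK^d$ given $X_0$, for $k\le K$. Hence $\operatorname{Var}(W_K\mid X_0)\le CK^d/n\to0$. In (14) we may then replace $F$ by $\exp\mathbb E[W_K\mid X_0]$, and (13) with $j=0$ applies.

#### 5.5.2 The case $KH/n\to0$ and $K\to\infty$

Write
$$v(X_{j+1})-v(X_{j-1})=\{v(X_{j+1})-Pv(X_j)\}-\{v(X_{j-1})-Pv(X_j)\}.$$
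For the stationary chain, the two terms are a forward and a backward martingale difference. Each is conditionally sub-Gaussian with parameter $Cn$.

For $1\le k\le K$, let $k'\in\{1,2\}$ have the parity of $k$. Sum the identity over $j=k'+1,k'+3,\dots,k-1$. This shows that the event $A=\{|v(X_k)-v(X_{k'})|>\varepsilon n\}$ has stationary probability $\mathbb P_\pi(A)\le Ce^{-c\varepsilon^2n/K}$.

The law of $(X_k)_{k\ge1}$ has relative entropy $H-1$ with respect to the stationary law. The entropy inequality gives
$$\mathbb P(A)\le\frac{H}{\log(1+1/\mathbb P_\pi(A))}\to0,$$
uniformly in $k$. Hence $F$ is approximated in $L^1$ by a bounded $\mathcal F_2$-measurable variable. Since $\mathcal E_2\to1$ in probability, (13) with $j=2$ proves (14).

#### 5.5.3 Cases (i) and (ii) with $K\to\infty$

Let $U_k(x)=\mathbb E[e^{W_{K-k}}\mid X_0=x]$, so that $F_k:=\mathbb E[F\mid\mathcal F_k]=e^{W_k}U_k(X_k)$. The bound on the increments of $W$ implies
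$$\|U_k\|_\infty\le C,\qquad\|PU_k-U_k\|_\infty\le C/K.\tag{15}$$
Indeed, for $k\ge1$ we have $U_{k-1}=e^{\operatorname{tr}(\Lambda v)/N}PU_k$ and $|U_{k-1}-U_k|\le C/K$. Only such $k$ are used below.

Fix an integer $B$, and put $k_b=\lfloor bK/B\rfloor$ and $T^{(b)}=t^{\mathsf T}(T_{k_b}-T_{k_{b-1}})$. Burkholder's inequality gives $\|T^{(b)}\|_4\le C\sqrt{N/B}$. Telescoping $\mathcal E_kF_k$ and using (13), we get
$$\mathbb E[(\mathcal E_K-1)F]=\sum_{b=1}^B\mathbb E\big[(\mathcal E_{k_b}-\mathcal E_{k_{b-1}})(F_{k_b}-F_{k_{b-1}})\big]+o(1).$$

By Taylor's formula,
$$\mathcal E_{k_b}-\mathcal E_{k_{b-1}}=\mathrm i\,\mathcal E_{k_{b-1}}T^{(b)}/\sqrt N+\rho_b,\qquad\|\rho_b\|_2\le C/B.$$
Since $\sum_b\|F_{k_b}-F_{k_{b-1}}\|_2^2\le C$, the remainders contribute at most $CB^{-1/2}$.

In the main terms, $F_{k_{b-1}}$ drops out by conditional centering. Replacing $e^{W_{k_b}}$ by $e^{W_{k_{b-1}}}$ costs a further $CB^{-1/2}$ in total. With $G_b=\mathcal E_{k_{b-1}}e^{W_{k_{b-1}}}$, we arrive at
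$$\big|\mathbb E[(\mathcal E_K-1)F]\big|\le\frac{C}{\sqrt B}+o(1)+\frac1{\sqrt N}\sum_{b=1}^B\big|\mathbb E\big[G_b\,T^{(b)}\,U_{k_b}(X_{k_b})\big]\big|.\tag{16}$$

In case (i), condition on $\mathcal F_{k_{b-1}}$ and apply Proposition 2 to the chain restarted at that time. The last term of (16) is then at most $C\sqrt{B/J}+C_JBK^{-1/4}$. Let $K\to\infty$, then $J\to\infty$, then $B\to\infty$.

In case (ii), write $G_b$ as a linear combination, with bounded coefficients, of three $\mathcal F_{k_{b-1}}$-measurable weights with values in $[1,2]$. Reweight $\mathbb P$ by one of them and normalize. The process after time $k_{b-1}$ is still Markov with kernel $P$. Its density one step later is at most $2f_{k_{b-1}+1}$, so its relative entropy is at most $CH$. By (15) and Proposition 1, the last term of (16) is at most $CB\sqrt{nH/K}\to0$. Let $B\to\infty$.

This proves (14), and hence (3).

Finally, $(T/\sqrt N,V/N)$ is tight. By (3), in every subsequential limit $(T_\infty,V_\infty)$ the conditional law of $T_\infty$ given $V_\infty$ is $\mathcal N(0,V_\infty)$. Under the last hypothesis of the theorem, $V_\infty$ is almost surely positive definite. The continuous mapping theorem completes the proof. ∎

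## 6 Proof of Theorem 2

Consider (2) with $\theta=0$, $d\ge3$ and $\beta\ge1$, at first in equilibrium. In this section, constants depend only on $d$. We show that the mean direction of the field performs a Brownian motion driven by the same noise as the score.

### 6.1 Long-range order

Put $\sigma_l=X_0(l)$ and $\sigma_{\iota(l)}=X_1(l)$ for $l\in D$. Then $\sigma$ is the nearest-neighbour XY model on the torus, with density proportional to $\exp\{\beta\sum_{a\sim b}\operatorname{Re}(\sigma_a\bar\sigma_b)\}$.

We use the Gaussian domination bound of Fröhlich, Simon and Spencer (1976). For every $\mathbb R^2$-valued function $h$ on the torus, with sums over edges,
$$\mathbb E\exp\Big\{\sum_{a\sim b}(\sigma_a-\sigma_b)\cdot(h_a-h_b)\Big\}\le\exp\Big\{\frac1{2\beta}\sum_{a\sim b}|h_a-h_b|^2\Big\}.$$
We also use their consequence for $d\ge3$: if $\sigma^*$ is the spatial average of $\sigma$, then $\mathbb E|\sigma_a-\sigma^*|^2\le C/\beta$.

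Let $m(x)=n^{-1}\sum_lx_l$, and write
$$\frac1{2d}\sum_{j\sim\iota(l)}X_0(j)=r_l\omega_l,\qquad0\le r_l\le1,\quad|\omega_l|=1.$$
Taking $h$ supported at one site gives $\mathbb P(r_l<1/2)\le Ce^{-c\beta}$. Each of $r_l\omega_l$, $m(X_0)$ and $m(X_1)$ is within $C\beta^{-1/2}$ of $\sigma^*$ in $L^2$. Since $|\sigma_a|=1$, we obtain
$$\|1-r_l\|_2+\big\|1-|m(X_0)|\big\|_2+\|\omega_l-r_lm(X_0)\|_2+\|m(X_1)-m(X_0)\|_2\le C\beta^{-1/2}.\tag{17}$$

### 6.2 One step

Given $X_0$, we have $X_1(l)=\omega_le^{\mathrm i\vartheta_l}$. The $\vartheta_l$ are independent, with densities proportional to $e^{\lambda_l\cos\vartheta}$, where $\lambda_l=2d\beta r_l$. Their conditional moments satisfy $\lambda_l\mathbb E\sin^2\vartheta_l=\mathbb E\cos\vartheta_l$ and $\mathbb E(1-\cos\vartheta_l)^2\le C\lambda_l^{-2}$. Define
$$A(x,y)=\frac1{2dn}\sum_l\sum_{j\sim\iota(l)}\operatorname{Im}(y_l\bar x_j),\qquad A_k=A(X_{k-1},X_k),\qquad\tau^2=\frac1{2d\beta n}.$$
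The function $A$ is antisymmetric, and $A_1=n^{-1}\sum_lr_l\sin\vartheta_l$ is conditionally centered. Moreover,
$$\operatorname{Var}(A_1\mid X_0)=\frac{\tau^2}{n}\sum_lr_l\,\mathbb E[\cos\vartheta_l\mid X_0]\le\tau^2,\qquad\mathbb EA_1^2\ge\tau^2(1-C\beta^{-1/2}).\tag{18}$$

Let $\mathsf D_k=m(X_k)-Pm(X_{k-1})$. Both $\mathsf D_k$ and $A_k$ are averages of $n$ bounded, conditionally independent, centered variables. Their $L^4$ norms are therefore at most $C/\sqrt n$. We also have
$$\mathsf D_1-\mathrm i\,m(X_0)A_1=\frac1n\sum_l\Big[\omega_l\big(\cos\vartheta_l-\mathbb E[\cos\vartheta_l\mid X_0]\big)+\mathrm i\big(\omega_l-r_lm(X_0)\big)\sin\vartheta_l\Big].$$
Separate the sites with $r_l<1/2$ and use (17). Each summand then has second moment at most $C/\beta^2$, so
$$\|\mathsf D_1-\mathrm i\,m(X_0)A_1\|_2\le C\tau\beta^{-1/2}.\tag{19}$$

### 6.3 The limit of the score

Fix $\kappa\in(0,1]$ and let $K=\lfloor\kappa/\tau^2\rfloor$. Consider any sequence with $\beta\to\infty$ and $n/\beta\to\infty$. Put $\Theta_k=A_1+\dots+A_k$ and $Y_k=m(X_k)e^{-\mathrm i\Theta_k}$. We claim that
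$$\max_{k\le K}\|Y_k-Y_0\|_2\to0.\tag{20}$$

Let $G(x,y)=m(y)e^{-\mathrm iA(x,y)}$, and let $G^\circ(x,y)=G(x,y)-\int G(x,y')P(x,\mathrm dy')$. Expanding the exponential gives
$$G(X_0,X_1)-Pm(X_0)=\mathsf D_1-\mathrm i\,Pm(X_0)A_1+O(|\mathsf D_1A_1|+A_1^2).$$
By (17)–(19), $\|G^\circ(X_0,X_1)\|_2\le C(\tau\beta^{-1/2}+1/n)$. Antisymmetry of $A$ gives
$$Y_{j+1}-Y_{j-1}=e^{-\mathrm i\Theta_j}\big\{G^\circ(X_j,X_{j+1})-G^\circ(X_j,X_{j-1})\big\}.$$

For even $k$, sum this over odd $j<k$. The first terms are martingale differences. After multiplication by $e^{\mathrm i\Theta_k}$, the second terms are backward martingale differences, because $\Theta_k-\Theta_j$ depends only on $X_j,\dots,X_k$. Hence
$$\|Y_k-Y_0\|_2\le C\sqrt K(\tau\beta^{-1/2}+1/n)\to0.$$
For odd $k$, use in addition $\|Y_k-Y_{k-1}\|_2\le C\beta^{-1/2}$. This proves (20).

Now $T/n=\operatorname{Re}\sum_{k\le K}\mathsf D_k$. Let $U=\arg m(X_0)$. By rotation invariance, $U$ is uniform and independent of $(A_k)$. From (17)–(20) and the orthogonality of martingale differences,
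$$\Big\|\frac Tn+\sum_{k=1}^K\sin(U+\Theta_{k-1})A_k\Big\|_2\to0.$$

By (18) and the bound $K\,\mathbb EA_1^4\le C\beta/n\to0$, the martingale invariance principle (Hall and Heyde, 1980) applies. Thus $s\mapsto\Theta_{\lfloor s/\tau^2\rfloor}$ converges in law on $[0,\kappa]$ to a Brownian motion $B$. Stochastic integrals converge along with their integrands and integrators when the integrators are $L^2$-bounded martingales (Kurtz and Protter, 1991). We conclude that
$$(U,T/n)\to(U,Z_\kappa),\qquad Z_\kappa=-\int_0^\kappa\sin(U+B_s)\,\mathrm dB_s,\tag{21}$$
in distribution, with $U$ independent of $B$.

### 6.4 Conclusion

Conditionally on $|U|\le\kappa$, the Itô isometry gives $\|Z_\kappa+\int_0^\kappa B_s\,\mathrm dB_s\|_2\le C\kappa^{3/2}$. Since $\int_0^\kappa B_s\,\mathrm dB_s=(B_\kappa^2-\kappa)/2$,
$$\lim_{\kappa\to0}\mathbb P\big(Z_\kappa>0\;\big|\;|U|\le\kappa\big)=\mathbb P(\chi_1^2<1)=0.682\ldots$$
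Fix $\kappa$ for which this conditional probability exceeds $2/3$.

There is then a fixed $\beta$ with $\liminf_{L\to\infty}\mathbb P(T>0\mid|U|\le\kappa)>2/3$. Otherwise, a diagonal sequence with $\beta\to\infty$ and $n/\beta\to\infty$ would contradict (21) and the portmanteau theorem.

For this $\beta$, start the chain from $\pi$ conditioned on $|U|\le\kappa$. This event has a positive probability that does not depend on $L$, so $H$ is bounded. We have $K/n\to2d\beta\kappa$, and the remaining conditions were checked in Section 4.3. ∎
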